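\documentclass[12pt]{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{An exchange lemma for powers of quadratic monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The subject of this note is the theorem of Herzog, Hibi and Zheng
\cite[Theorem 3.2]{HHZ} on monomial ideals $I$ generated in degree $2$. It
says that $I$ has a linear resolution if and only if it has linear quotients,
and that in this case all powers of $I$ have linear resolutions. We show that
the assertion about powers follows from one short lemma on products of
quadratic monomials.

A monomial ideal has \emph{linear quotients} \cite{HT} if its minimal monomial
generators can be listed as $f_1,\ldots,f_m$ so that each of the ideals
$(f_1,\ldots,f_{q-1}):f_q$ is generated by variables. When the generators have
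a common degree, this forces the resolution to be linear
\cite[Proposition 8.2.1]{HH}. Neither property passes to powers in general:
Sturmfels \cite{St} found an ideal generated by eight cubic monomials which has
linear quotients and whose square has no linear resolution.

Several proofs of the theorem are known. The original one analyzes a Gr\"obner
basis of the defining ideal of the Rees ring by means of even closed walks. The
same method shows that the powers even have linear quotients; see
\cite[Theorems 10.1.9 and 10.2.5]{HH} and \cite{DA}. For squarefree $I$,
Banerjee \cite{Ba} obtained the linearity of the powers from his theory of
even-connections, and it is also a special case of the regularity formula in
the recent preprint \cite{DM}. Ficarra \cite{Fi} gave a proof which retains
the closed walks but needs no Gr\"obner bases.

The closest work, and the simplest earlier proof known to us, is that of
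Basser, Diethorn, Miranda and Stinson-Maas \cite[Section 3]{BDMS}. They order
the products of $k$ generators reverse lexicographically and prove by induction
on $k$ that this order has linear quotients. (Ordering the generators of a
power by their factorizations goes back at least to \cite{HHdepth}.) Their
inductive step deletes one factor from each of two products. Such a deletion
may reverse the order of the products, so they first prove a trichotomy for
pairs of products and then treat its three alternatives separately, the last
one by a further argument which does not use the induction.

We keep their order and the idea of deleting factors, but we take the order out
of the induction. Its place is taken by a product of ideals
$J(J,g_2)\cdots(J,g_k)$, which keeps its shape when a factor is deleted. The
trichotomy and the further argument then disappear, and the order is used just
once, to check an inclusion of ideals. Squares of variables need no separate
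treatment.

Section 1 contains the lemma, which is the new ingredient. In Section 2 we pass
from a linear resolution of $I$ to linear quotients of $I$. As in \cite{HHZ},
this step rests on polarization and on the classical theorems of Fr\"oberg and
Dirac; it does not involve powers. In Section 3 we apply the lemma to the
powers of $I$ and arrive at the full result, Theorem \ref{final}.

\section{The exchange lemma}

Throughout, $S=K[x_1,\ldots,x_n]$ is a polynomial ring over an arbitrary field.
The letters $x,y,z,w$ stand for variables, not necessarily distinct, and
$\deg_z u$ is the exponent of $z$ in the monomial $u$. We write $G(I)$ for the
set of minimal monomial generators of a monomial ideal $I$.

Let $E=(u_1,\ldots,u_s)$ be a monomial ideal and $v$ a monomial. The ideal
$E:v$ is generated by the monomials $u_i/\gcd(u_i,v)$. Hence it is generated by
variables as soon as for each $u\in\{u_1,\ldots,u_s\}$
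\begin{equation}\label{test}
\text{there is a variable $z$ with } \deg_z u>\deg_z v \text{ and } zv\in E.
\end{equation}
The following lemma produces such variables.

\begin{Lemma}\label{exchange}
Let $J$ be an ideal generated by quadratic monomials, and let $g_1,\ldots,g_k$
be quadratic monomials such that $J:g_1$ is generated by variables. Set
\[
v=g_1g_2\cdots g_k \qquad\text{and}\qquad L=J(J,g_2)\cdots(J,g_k),
\]
and assume that $v\notin L$. Then for every product $u$ of $k$ elements of
$G(J)$ there is a variable $z$ with $\deg_z u>\deg_z v$ and $zv\in L$.
\end{Lemma}

\begin{proof}
We use induction on $k\geq 1$. Note that $zg_1\in J$ implies $zv\in L$.

Since $u\in L$ and $v\notin L$, there is a variable $x$ with
$\deg_x u>\deg_x v$. Write $u=xy\,u'$, where $xy\in G(J)$ and $u'$ is a product
of $k-1$ elements of $G(J)$. If $xg_1\in J$, take $z=x$. So let
$xg_1\notin J$. Then $y\nmid g_1$, because $xy\in J$. Moreover $yg_1\in J$,
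because $xy$ lies in the ideal $J:g_1$, which is generated by variables. Thus
if $y\nmid v$, we can take $z=y$. This settles in particular the case $k=1$.

Otherwise $y$ divides one of $g_2,\ldots,g_k$; by symmetry we may assume that
$g_k=yw$. Put $v'=v/g_k$ and $L'=J(J,g_2)\cdots(J,g_{k-1})$, so that
\[
L=JL'+g_kL' \qquad\text{and}\qquad \frac{u}{v}=\frac{x}{w}\cdot\frac{u'}{v'}.
\]
As $v\notin L$, we have $v'\notin L'$. By induction there is a variable $z$
with $\deg_z u'>\deg_z v'$ and $zv'\in L'$. If $z\neq w$, then
$\deg_z u>\deg_z v$ and $zv=g_k(zv')\in L$. If $z=w$, then
$xv=(xy)(wv')\in JL'\subset L$, and $x$ is the variable we want.
\end{proof}

Unwinding the induction, one follows a walk whose edges come alternately from
$u$ and from $v$. This device is familiar from matching theory \cite{Be}, and
it underlies the arguments in \cite{HHZ}, \cite{Ba} and \cite{Fi}. Here the
walk never has to be constructed or divided into types.

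\section{Quadratic monomial ideals with a linear resolution}

The \emph{edge ideal} of a finite simple graph $\Gamma$, whose vertices are the
variables of a polynomial ring, is generated by the products of adjacent
vertices. We denote the complement of $\Gamma$ by $\overline{\Gamma}$. A graph
is \emph{chordal} if it has no induced cycle of length at least $4$. We quote
two results, from \cite{F} and \cite{D} respectively.

\begin{Theorem}[Fr\"oberg]\label{froeberg}
If the edge ideal of $\Gamma$ has a linear resolution, then
$\overline{\Gamma}$ is chordal.
\end{Theorem}

\begin{Theorem}[Dirac]\label{dirac}
Every nonempty chordal graph has a vertex whose neighbors are pairwise
adjacent.
\end{Theorem}

The next statement is part of the theorem of \cite{HHZ}, and we prove it along
the usual lines; compare \cite[Section 2]{Fi}. Choosing the order directly on
the polarization spares us a discussion of the squares in $I$.

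\begin{Proposition}\label{first}
Let $I\subset S$ be generated by quadratic monomials. If $I$ has a linear
resolution, then it has linear quotients.
\end{Proposition}

\begin{proof}
Let $I^*\subset S[x_1',\ldots,x_n']$ be the polarization of $I$, obtained by
replacing each generator $x_i^2$ by $x_ix_i'$. The $S$-algebra map $\pi$ with
$\pi(x_i')=x_i$ takes $G(I^*)$ bijectively to $G(I)$. Polarization preserves
graded Betti numbers \cite[Corollary 1.6.3]{HH}, so by Theorem \ref{froeberg}
the ideal $I^*$ is the edge ideal of a graph $\Gamma$ with chordal complement.
Induced subgraphs of chordal graphs are chordal. Removing one vertex at a time
by Theorem \ref{dirac}, we can therefore name the variables
$t_1,\ldots,t_{2n}$ so that in $\overline{\Gamma}$ the neighbors of $t_i$ among
$t_{i+1},\ldots,t_{2n}$ are pairwise adjacent. In other words,
\begin{equation}\label{star}
\text{if $i<j<l$ and $t_jt_l\in I^*$, then $t_it_j\in I^*$ or $t_it_l\in I^*$.}
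\end{equation}
List the generators $t_jt_l$ $(j<l)$ of $I^*$ by increasing $j$, breaking ties
arbitrarily, and transfer this order to $G(I)$ by $\pi$.

Let $u=\pi(t_it_p)$ precede $v=\pi(t_jt_l)$, where $i<p$ and $j<l$, and let $E$
be generated by all predecessors of $v$. We verify (\ref{test}). If $u$ and $v$
have a common variable, then $z=u/\gcd(u,v)$ is a variable and does the job. If
they are coprime, then $i<j$. By (\ref{star}), one of $\pi(t_it_j)$ and
$\pi(t_it_l)$ is a predecessor of $v$, and it divides $\pi(t_i)v$. So we can
take $z=\pi(t_i)$.
\end{proof}

\section{Monomial ideals whose powers have linear quotients}

Let $f_1,\ldots,f_m$ be monomials. For a vector $a=(a_1,\ldots,a_m)$ of
nonnegative integers set $f^a=f_1^{a_1}\cdots f_m^{a_m}$ and
$|a|=a_1+\cdots+a_m$. For two distinct vectors with $|a|=|b|$ write $a\prec b$
if $a_q<b_q$, where $q$ is the largest index with $a_q\neq b_q$. This is the
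total order used in \cite{BDMS}, where the next theorem was first proved.

\begin{Theorem}\label{powers}
Let $I$ have linear quotients with respect to the list $f_1,\ldots,f_m$ of its
minimal monomial generators, all of degree $2$, and let $k\geq 1$. List the
monomials $f^a$ with $|a|=k$ in increasing order of $a$ with respect to
$\prec$, keeping only the first occurrence of each monomial. Then $I^k$ has
linear quotients with respect to this list.
\end{Theorem}

\begin{proof}
All the products have degree $2k$, so the list consists of the elements of
$G(I^k)$. Let $f^b$ be a first occurrence. Its predecessors generate the ideal
$E=(f^a : a\prec b)$, and $f^b\notin E$. Fix $a\prec b$; we have to verify
(\ref{test}) for $f^a$ and $f^b$.

Let $q$ be the largest index with $a_q\neq b_q$, and put
\[
J=(f_1,\ldots,f_{q-1}),\qquad h=f_q^{a_q}f_{q+1}^{a_{q+1}}\cdots f_m^{a_m}.
\]
Then $f^a=hu$ and $f^b=hv$, where $u$ is a product of $r$ elements of $G(J)$
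for some $r\geq1$, and $v=g_1\cdots g_r$ with $g_i\in\{f_1,\ldots,f_q\}$.
Exactly $b_q-a_q\geq 1$ of the $g_i$ are equal to $f_q$, and we take $g_1=f_q$.
By hypothesis, $J:g_1$ is generated by variables.

The ideal $L=J(J,g_2)\cdots(J,g_r)$ is generated by products of $r$ factors
from $f_1,\ldots,f_q$ in which $f_q$ occurs fewer than $b_q-a_q$ times. Hence
$hL\subset E$, and in particular $v\notin L$. Lemma \ref{exchange} now gives a
variable $z$ with $\deg_z u>\deg_z v$ and $zv\in L$. Multiplying by $h$, we get
$\deg_z f^a>\deg_z f^b$ and $zf^b\in E$.
\end{proof}

We can now assemble the theorem of Herzog, Hibi and Zheng, together with its
known supplement (d).

\begin{Theorem}\label{final}
For an ideal $I\subset S$ generated by monomials of degree $2$, the following
are equivalent:
\begin{enumerate}
\item[(a)] $I$ has a linear resolution;
\item[(b)] $I$ has linear quotients;
\item[(c)] $I^k$ has a linear resolution for all $k\geq 1$;
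\item[(d)] $I^k$ has linear quotients for all $k\geq 1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition \ref{first} gives (a)$\Rightarrow$(b), and Theorem \ref{powers}
gives (b)$\Rightarrow$(d). Since $I^k$ is generated in the single degree $2k$,
(d) implies (c) by \cite[Proposition 8.2.1]{HH}. Finally, (a) is the case $k=1$
of (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. Banerjee, The regularity of powers of edge ideals,
J. Algebraic Combin. \textbf{41} (2015), 303--321.

\bibitem{BDMS} E. Basser, R. Diethorn, R. Miranda and M. Stinson-Maas, Powers
of edge ideals with linear quotients, arXiv:2412.03468.

\bibitem{Be} C. Berge, Two theorems in graph theory, Proc. Nat. Acad. Sci.
U.S.A. \textbf{43} (1957), 842--844.

\bibitem{DA} A. D'Al\`\i, Toric ideals associated with gap-free graphs,
J. Pure Appl. Algebra \textbf{219} (2015), 3862--3872.

\bibitem{D} G. A. Dirac, On rigid circuit graphs, Abh. Math. Sem. Univ. Hamburg
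\textbf{25} (1961), 71--76.

\bibitem{DM} L. A. Dupont Garc\'\i a and J. Mart\'\i nez-Bernal, Regularity
formula for powers of edge ideals, arXiv:2612.04152.

\bibitem{Fi} A. Ficarra, A new proof of the Herzog-Hibi-Zheng theorem,
arXiv:2409.15853.

\bibitem{F} R. Fr\"oberg, On Stanley-Reisner rings, in: Topics in algebra,
Part 2 (Warsaw, 1988), Banach Center Publ. \textbf{26}, PWN, Warsaw, 1990,
57--70.

\bibitem{HHdepth} J. Herzog and T. Hibi, The depth of powers of an ideal,
J. Algebra \textbf{291} (2005), 534--550.

\bibitem{HH} J. Herzog and T. Hibi, \emph{Monomial ideals}, Graduate Texts in
Mathematics \textbf{260}, Springer, 2011.

\bibitem{HHZ} J. Herzog, T. Hibi and X. Zheng, Monomial ideals whose powers
have a linear resolution, Math. Scand. \textbf{95} (2004), 23--32.

\bibitem{HT} J. Herzog and Y. Takayama, Resolutions by mapping cones, Homology
Homotopy Appl. \textbf{4} (2002), 277--294.

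\bibitem{St} B. Sturmfels, Four counterexamples in combinatorial algebraic
geometry, J. Algebra \textbf{230} (2000), 282--294.

\end{thebibliography}

\end{document}
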